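\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\newcommand{\op}{\operatorname}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Br}{Br}

\title[Branching laws and infinitesimal characters]{Homological branching laws for representations of $\GL_2(F)$ with an infinitesimal character and for their reductions}
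\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a finite extension of $\QQ_p$, with $p$ odd. Chen and Wang computed the derived multiplicities of torus characters in irreducible mod $p$ representations of $\GL_2(F)$, assuming $F=\QQ_p$ in the supersingular case. We prove branching laws of the same shape for every $F$ and every infinite-dimensional subquotient, supersingular or not, of the reduction of an admissible unitary Banach representation with central and infinitesimal characters. The torus may be split or nonsplit, and is assumed to have no $p$-torsion modulo the center. In both orders, the derived Hom-complex has finite-dimensional cohomology, its Euler--Poincar\'e characteristic is nonzero and independent of the character, and it lies in a single degree outside a finite set of characters. The same laws hold for the Banach representations.
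\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Toric branching laws}

A branching law records how a representation behaves on a subgroup. Let $F/\QQ_p$ be an extension of degree $d$, let $G=\GL_2(F)$, with center $Z$, and let $H$ be the diagonal torus $T$ or the torus $L^\times$ attached to a quadratic extension $L/F$. For complex representations, restriction to $H$ is described by the theorem of Tunnell \cite{Tun} and Saito \cite{Sai}. In characteristic $p$, Morra \cite{Mor} found that equivariant linear forms tend to vanish while higher extensions survive. It is therefore natural to study all Ext-groups together, as in Prasad's program \cite{Pra}.

Put $\delta_T=1$ and $\delta_{L^\times}=0$. For $p\ge5$, Chen and Wang \cite[Thm.~A]{CW} consider an infinite-dimensional irreducible admissible mod $p$ representation $\pi$ and a character $\eta$ of $H$ with the same central character $\zeta$. They show that $\RHom_{H,\zeta}(\pi,\eta)$ lies in degree $d$ and $\RHom_{H,\zeta}(\eta,\pi)$ in degree $\delta_H$, apart from a few exceptional $\eta$. For those $\eta$ they compute the Euler--Poincar\'e characteristics when $H/Z$ has no $p$-torsion. If $\pi$ is supersingular they need $F=\QQ_p$. Their proof starts from a finite presentation of $\pi$, and none exists for other fields \cite{Sch,Wu}.

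Two partial results are known for $F\ne\QQ_p$. Wang and Yang \cite[Cor.~1.2]{WY} obtain $\Hom_H(\pi,\eta)=0$ for all supersingular $\pi$, which is the degree zero part of the expected law. Next, Sorgdrager \cite{Sor} showed that an infinitesimal character imposes relations on the graded dual of the reduction of a Banach representation. Zhao \cite{Zha} deduced from these relations that the dual is finitely generated over the Iwasawa algebra of a \emph{ramified} torus, and faithful if it is infinite-dimensional; see \cite{DLLM} for an application to finite length. In this paper we treat all cohomological degrees, and the unramified and split tori as well as the ramified ones.

\subsection{The main theorems}

Let $p$ be odd. Let $E/\QQ_p$ be a sufficiently large finite extension, with ring of integers $\mc O$, uniformizer $\varpi$ and residue field $\FF$. View $\mf g=\mf{sl}_2(F)$ as a Lie algebra over $\QQ_p$. Each embedding $\sigma:F\to E$ gives a factor $\mf{sl}_2(E)$ of $\mf g\otimes E$ and a Casimir element $\Omega_\sigma$.

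\subsubsection{Mod $p$ representations}

\begin{definition}\label{def:lift}
An admissible Banach representation $\Pi$ is \emph{Casimir-finite} if, for at least one $\sigma$, a nonzero polynomial in $\Omega_\sigma$ kills its locally $\QQ_p$-analytic vectors. An admissible smooth $\FF$-representation $\pi$ of $G$ with a central character is \emph{Casimir-liftable} if, for some compact open $K\subset\SL_2(F)$, the restriction $\pi|_K$ is a subquotient of $\Pi^0/\varpi$, where $\Pi^0$ is an invariant open bounded lattice in a Casimir-finite representation of $K$.
\end{definition}

An infinitesimal character implies Casimir-finiteness. Continuous principal series show that all irreducible nonsupersingular representations are Casimir-liftable. So are the supersingular representations of $\GL_2(\QQ_p)$, by the $p$-adic Langlands correspondence. For general $F$, the non-Eisenstein Hecke eigenspaces in the completed cohomology of Shimura curves have infinitesimal characters \cite{DPS}. Their reductions are the standard source of supersingular representations, and all their subquotients are Casimir-liftable.

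For a compact open $U\subset\SL_2(F)$ put
\[
\mc D^j(\pi)=\Ext^j_{\FF[[U]]}(\pi^\vee,\FF[[U]]).
\]
This is independent of $U$ and is the dual of an admissible representation of $G$; see \cite{Koh} and \S\ref{ss:iwasawa}. Let $t=\op{diag}(p,1)$, let $B$ be the upper triangular Borel subgroup, and let $H^j\op{Ord}_B$ be Emerton's higher ordinary parts \cite{Eme}.

\begin{definition}\label{def:exc}
Let $\pi$ have central character $\zeta$, and let $\eta:H\to\FF^\times$ be a smooth character with $\eta|_Z=\zeta$. We call $\eta$ \emph{exceptional} for $\pi$ in the following cases.
\begin{itemize}
\item[(i)] $H=L^\times$ and $\eta=\chi\circ\op N_{L/F}$, where $\chi\circ\det$ is a quotient of $\mc D^j(\pi)$ for some $j>2d$.
\item[(ii)] $H=T$ and $\eta(t)=\chi(p)$, where $\chi\circ\det$ embeds in $\pi$ or is a continuous quotient of some $\mc D^j(\pi)$.
\item[(iii)] $H=T$, and $\eta(t)$ or $\zeta(p)\eta(t)^{-1}$ is an eigenvalue of $t$ on $H^j\op{Ord}_B(\pi)$ for some $j\ge1$.
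\end{itemize}
\end{definition}

The $T$-representations $H^j\op{Ord}_B(\pi)$ are admissible \cite[Thm.~3.4.7]{Eme}, so there are only finitely many exceptional characters, even over $\overline\FF_p$. For $H=L^\times$ there are at most two, and none if $\pi^\vee$ is Cohen--Macaulay of dimension $d$.

\begin{theoA}\label{thm:A}
Let $\pi$ be an infinite-dimensional Casimir-liftable representation of $\GL_2(F)$ with central character $\zeta$. Assume $H/Z$ has no $p$-torsion. There is an integer $m=m_H(\pi)\ge1$ with the following properties, for all smooth $\eta:H\to\FF^\times$ with $\eta|_Z=\zeta$.
\begin{itemize}
\item[(i)] If $\eta$ is not exceptional for $\pi$, then
\[
\RHom_{H,\zeta}(\pi,\eta)\simeq\FF^{\oplus m}[-d],\qquad
\RHom_{H,\zeta}(\eta,\pi)\simeq\FF^{\oplus m}[-\delta_H].
\]
\item[(ii)] For every $\eta$, both complexes have finite-dimensional total cohomology, and
\[
\chi(\RHom_{H,\zeta}(\pi,\eta))=(-1)^dm,\qquad
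\chi(\RHom_{H,\zeta}(\eta,\pi))=(-1)^{\delta_H}m.
\]
\end{itemize}
\end{theoA}

\begin{remark}
\begin{itemize}
\item[(i)] The hypothesis on $H/Z$ holds for every $H$ if $[F(\mu_p):F]>2$. It cannot be dropped for supersingular representations; see Remark \ref{rem:torsion}.
\item[(ii)] In the cases treated in \cite{CW}, $m_H(\pi)$ is $2$ if $\pi$ is supersingular and $1$ otherwise. For principal and special series that paper has a smaller exceptional set for $T$, and needs no torsion hypothesis in (i).
\item[(iii)] We do not prove that the theorem extends to all irreducible admissible representations of Gelfand--Kirillov dimension $d$. Nor do we compute $m_H(\pi)$, or compare it for different tori, when $\pi$ is supersingular and $F\neq\QQ_p$.
\end{itemize}
\end{remark}

\subsubsection{Banach representations}

Let $\Pi$ be an infinite-dimensional Casimir-finite unitary representation of $G$, with central character $\zeta$ and invariant lattice $\Pi^0$. For a continuous $\eta:H\to\mc O^\times$ with $\eta|_Z=\zeta$ put, as in \cite{CW},
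\[
\Ext^i_{H,\zeta}(\Pi,\eta)=\Big(\varprojlim_k\Ext^i_{\op{Mod}^{\rm sm}_{H,\zeta}(\mc O/\varpi^k)}(\Pi^0/\varpi^k,\eta/\varpi^k)\Big)[1/p],
\]
and define $\Ext^i_{H,\zeta}(\eta,\Pi)$ likewise. For $F\ne\QQ_p$, the result \cite[Thm.~B]{CW} covers ordinary $\Pi$ and nonexceptional $\eta$.

\begin{theoA}\label{thm:B}
Assume $H/Z$ has no $p$-torsion, and let $m=m_H(\Pi^0/\varpi)$. For every $\eta$, the spaces $\Ext^*_{H,\zeta}(\Pi,\eta)$ and $\Ext^*_{H,\zeta}(\eta,\Pi)$ are finite-dimensional, with Euler--Poincar\'e characteristics $(-1)^dm$ and $(-1)^{\delta_H}m$. If $\eta\bmod\varpi$ is not exceptional for $\Pi^0/\varpi$, they lie in degrees $d$ and $\delta_H$ respectively. If $H=L^\times$, then $m\le\dim\Hom_{L^\times}(\eta,\Pi)<\infty$ for every $\eta$.
\end{theoA}

\subsection{Outline of the proofs}

As in \cite{Sor}, we use the Casimir relation in distribution algebras whose radius tends to $1$. Instead of taking principal symbols, we rescale by Frobenius and pass to a limit. This gives an exact equation $h^2+4ef=0$ in a period ring of Fargues and Fontaine, and hence an estimate on $\pi^\vee$ adapted to any given torus.

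For $L^\times$ the estimate shows that $\pi$ remains admissible, and duality finishes the proof. The restriction to $T$ is not admissible. Its replacement is the statement that the cohomology of a compact open subgroup of $T/Z$ is finitely generated over $\FF[t^{\pm1}]$. To prove this we write a neighborhood of the origin in $G/T$ as a product of two discs, and interpolate between functions and measures on each factor. The localizations and the operators $\varphi,\psi$ are modeled on \cite{Col,BHHMS}. Using functions in one direction and their duals in the other is a device from hyperbolic dynamics \cite{Rug}. A count of monomials shows that the multiplicity does not depend on $\eta$.

\subsection{Organization of the paper}

After the preliminaries of \S\ref{sec:prelim}, the estimate is proved in \S\ref{sec:casimir}. Theorem \ref{thm:A} is proved in \S\ref{sec:nonsplit} for $L^\times$ and in \S\ref{sec:split} for $T$. Theorem \ref{thm:B} is deduced in \S\ref{sec:banach}.

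\subsection{Notation}

Let $Q=|\FF|$, and normalize the valuation $v$ of $E$ by $v(p)=1$. Let $\bar B$ be the lower triangular Borel subgroup. Let $N_j$ and $\bar N_j$ be the groups of upper and lower unipotent matrices with off-diagonal entry in $p^j\mc O_F$. Conjugation by $t$ sends $N_j$ to $N_{j+1}$ and $\bar N_j$ to $\bar N_{j-1}$. We write $M=\pi^\vee$. An operator between filtered spaces has \emph{order} $\ge a$ if it maps $\op{Fil}^j$ into $\op{Fil}^{j+a}$ for all $j$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Iwasawa algebras}\label{ss:iwasawa}

Let $\mf h=\mf g\cap\op{Lie}H$, and let $\mf p$ be its orthogonal complement for the trace form. Fix lattices $\mf h_0\subset\mf h$ and $\mf p_0\subset\mf p$ whose sum is a Lie subring of $\mf{sl}_2(\mc O_F)$, as follows. If $H=T$, take the integral matrices, so that $\mf p_0=\mf p_0^+\oplus\mf p_0^-$ is the sum of its upper and lower triangular parts. If $H=L^\times$, then $\mf p$ is an $L$-line on which $h\in L^\times$ acts by $h/\bar h$. In this case take $\mf p_0$ to be $\mc O_L$-stable and put $\mf p_0^\pm=\mf p_0$.

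For integers $n\ge r\ge3$ put
\[
\mf u=p^r\mf h_0\oplus p^n\mf p_0,\qquad U_k=\exp(p^k\mf u),\qquad H_k=\exp(p^{r+k}\mf h_0),\qquad U=U_0.
\]
The group $U$ is uniform and $[U_k,U_l]\subset U_{k+l+r}$. Let $\Lambda=\FF[[U]]$, with maximal ideal $\mf m$. Then $S=\gr\Lambda$ is the symmetric algebra of $\mf u\otimes\FF$. Since $g-1\in\mf m^{p^k}$ for $g\in U_k$, the Leibniz rule gives, for ring commutators,
\begin{equation}\label{eq:comm}
[g^{p^k},\mf m^j]\subset\mf m^{j-1+p^{k+r}}\qquad(g\in U,\ j\ge1).
\end{equation}

We give $M$ the $\mf m$-adic filtration and use the following facts about good filtrations \cite{LvO}. They pass to subquotients, and any two on the same module differ by a bounded shift. A module with a good filtration has a finite strict resolution by finite filtered free modules. Finally, $\gr\Ext^j_\Lambda(M',M'')$ is a subquotient of $\Ext^j_S(\gr M',\gr M'')$.

For an open $U'\subset U$, restriction of measures $\FF[[U]]\to\FF[[U']]$ identifies the two definitions of $\mc D^j(\pi)$. The group $G$ then acts on $\mc D^j(\pi)$ by transport of structure. With $W=\FF[[U/H_0]]=\Lambda\otimes^{\mathbf L}_{\FF[[H_0]]}\FF$, there is a spectral sequence
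\begin{equation}\label{eq:ss}
H_a(H_0,\mc D^b(\pi))\Longrightarrow\Ext_\Lambda^{b-a}(M,W).
\end{equation}

\begin{lemma}\label{lem:fd}
In a smooth representation of $G$, every finite-dimensional $t$-stable subspace is fixed pointwise by $\SL_2(F)$.
\end{lemma}
\begin{proof}
Its pointwise stabilizer is open and normalized by $t$, so it contains all $N_j$ and $\bar N_j$.
\end{proof}

As $p$ is odd, a finite-dimensional smooth representation with a central character is therefore a direct sum of characters $\chi\circ\det$.

\subsection{Cohomology of tori}

Suppose $H/Z$ has no $p$-torsion. Then $H/Z=\Delta\times\Gamma\times\ZZ^{\delta_H}$, with $\Delta$ finite of order prime to $p$ and $\Gamma\cong\ZZ_p^d$. We identify $H_0$ with an open subgroup of $\Gamma$. For $H=T$ the last factor is generated by $t_F=\op{diag}(\varpi_F,1)$, with $\varpi_F$ a uniformizer. For a representation $V$ of $H/Z$, let $\op{Kos}(V)$ be the Koszul complex on $V^\Delta$ of the operators $\gamma-1$, where $\gamma$ runs through a basis of $\Gamma$ together with $t_F$ if $H=T$. It lies in degrees $[0,d+\delta_H]$.

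\begin{lemma}\label{lem:koszul}
\begin{itemize}
\item[(i)] Let $A=\mc O/\varpi^k$. Let $V$ be a smooth $A$-representation of $H$ and $\eta:H\to A^\times$ a smooth character, with $Z$ acting on both by $\zeta$. Put $\mc C=\op{Kos}(V\otimes\eta^{-1})$. Then
\[
\RHom_{H,\zeta}(\eta,V)\simeq\mc C,\qquad\RHom_{H,\zeta}(V,\eta)\simeq\Hom_A(\mc C,A)[-d-\delta_H].
\]
\item[(ii)] A smooth $\FF$-representation $V$ of $\Gamma$ with $H^i(H_0,V)=0$ for all $i>0$ is injective.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Twist by $\eta^{-1}$ and take $\Delta$-invariants. The first formula is the usual computation of the cohomology of $\Gamma\times\ZZ^{\delta_H}$. Let $J$ be the smooth induction of $A$ from the trivial subgroup to this group. It represents the exact functor $\Hom_A(-,A)$, so it is injective, and its Koszul complex resolves $A$. The second formula follows by self-duality of Koszul complexes.

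(ii) The group $H^i(\Gamma/H_0,V^{H_0})=H^i(\Gamma,V)$ vanishes for $i>d$. Since $\Gamma/H_0$ is a finite $p$-group, $V^{H_0}$ is a free module for it. Hence $H^1(\Gamma,V)=0$.
\end{proof}

It thus suffices to prove Theorem \ref{thm:A} for $\RHom_{H,\zeta}(\eta,\pi)$. To let $\Delta$ act on $\pi$, we twist $\pi|_H$ by the inverse of a fixed character of $H$ extending $\zeta$. We write $\pi_\epsilon$ for the part of $\pi$ on which $\Delta$ acts by the character $\epsilon$.

\subsection{A bound for Brauer characters}

Let $\Br(\tau,X)$ denote the Brauer character of $X$ at $\tau$.

\begin{lemma}\label{lem:brauer}
Let $\tau$ have order $l$ prime to $p$ and act on $A\cong\ZZ_p^k$ without nonzero fixed points. For every finite-dimensional smooth representation $X$ of $A\rtimes\langle\tau\rangle$ and every integer $R\ge1$,
\[
|\Br(\tau,X)|\le kl\,\big(R^{-1}\dim X+R^k\dim X^A\big).
\]
\end{lemma}
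\begin{proof}
Write $\FF[[A]]=\FF[[y_1,\dots,y_k]]$, where each $y_i$ is a $\tau$-eigenvector with eigenvalue $\ne1$. The module $X^\vee$ is generated by $\dim X^A$ eigenvectors, so it has a filtration with that many cyclic quotients. Each quotient has a basis $(y^\alpha e)_{\alpha\in\Sigma}$ of standard monomials, where $e$ is an eigenvector and $\Sigma\subset\ZZ_{\geq0}^k$ is stable under decreasing coordinates.

Let $\Sigma_i$ consist of the $\alpha\in\Sigma$ whose largest coordinate first occurs at the index $i$. A line parallel to the $i$-th axis meets $\Sigma_i$ in an interval, which contributes at most $l$ in absolute value to the Brauer character. A line that does meet $\Sigma_i$ either contains $R$ points of $\Sigma$ or meets $[0,R)^k$. So there are at most $|\Sigma|/R+R^k$ such lines. Sum over $i$ and over the cyclic quotients.
\end{proof}

\section{The Casimir relation modulo $p$}\label{sec:casimir}

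No hypothesis on $H/Z$ is needed in this section.

\begin{proposition}\label{prop:estimate}
Let $\pi$ be Casimir-liftable and let $c>0$. If $r$ and $n-r$ are large enough, then for all $X^\pm\in p^n\mf p_0^\pm$ and all sufficiently large powers $q$ of $Q$, the element
\[
(\exp X^+-1)^q(\exp X^--1)^q\in\Lambda
\]
has order $\ge cq$ on $M$.
\end{proposition}

Choose $K$, $\Pi$ and $\sigma$ as in Definition \ref{def:lift}, and take $r$ so large that $U\subset K$. The module $\wt M=\Hom_{\mc O}(\Pi^0,\mc O)$ is $\mc O$-flat and finitely generated over $\wt\Lambda=\mc O[[U]]$. Passing to a subquotient lowers orders by at most a constant. Since $c$ is arbitrary, we may assume in this section that $M=\wt M/\varpi\ne0$.

\subsection{Asymptotic valuations}

Let $b_i=g_i-1$ for an ordered basis $(g_i)$ of $U$. For rational $0<s<1$ put $v_s(\sum c_\alpha b^\alpha)=\inf_\alpha(v(c_\alpha)+s|\alpha|)$. By \cite[Thm.~4.5]{ST}, this is a valuation on $\wt\Lambda$ with graded ring $S[\bar\varpi]$. The completion $D_s$ of $\wt\Lambda[1/p]$ contains the distribution algebra $D(U,E)$. By the binomial formula,
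\begin{equation}\label{eq:binomial}
v_s(g-1)\ge\min_{0\le i\le j}(i+sp^{j-i})\qquad(g\in U_j).
\end{equation}
Write $\wt M=\wt P/\wt N$ with $\wt P$ finite free, and give $\wt M$ the quotient valuation $v_s$. Choose a set $\mc B$ of monomials in $\wt P$ whose symbols form a basis of $\gr M$. By flatness, $\wt M=\prod_{\beta\in\mc B}\mc O\beta$.

\begin{lemma}\label{lem:basis}
There is $s_0>0$ such that $v_s(\sum c_\beta\beta)=\inf_\beta(v(c_\beta)+s\deg\beta)$ on $\wt M$ for all $s\le s_0$.
\end{lemma}
\begin{proof}
Choose finitely many elements of $\wt N$ whose reductions have symbols generating $\ker(\gr(\wt P/\varpi)\to\gr M)$. For small $s$ these are also their $v_s$-symbols. Hence $\gr_s\wt P$ is the sum of $\gr_s\wt N$ and the $\FF[\bar\varpi]$-span of the symbols of $\mc B$. By successive approximation, every $x\in\wt P$ is congruent modulo $\wt N$ to an element of $\prod\mc O\beta$ of valuation at least $v_s(x)$.
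\end{proof}

Thus $\wt M$ embeds isometrically in the completion $\wt M_s$ of $\wt M[1/p]$, which is a Banach $D_s$-module. The dual of $\Pi^{\rm la}$ is $D(U,E)\otimes_{\wt\Lambda}\wt M$ \cite[Thm.~7.1]{ST}, and it has dense image in $\wt M_s$. So a monic polynomial in $\Omega_\sigma$, independent of $s$, kills $\wt M_s$. Let $\kappa$ be its degree.

Consider the abstract group rings $\mc O[\mf g]$ and $\mc R=\FF[\mf g]$ of the additive group $\mf g$, with basis $(e^X)_{X\in\mf g}$. The ring $\mc R$ is perfect. Hence the $\varpi$-adic completion $\wt{\mc R}$ of $\mc O[\mf g]$ is its ring of ramified Witt vectors, and $[e^X]=e^X$. For $f=\sum c_Xe^X$ and $k\gg0$ let $f_k=\sum c_X\exp(Q^kX)$, an element of the group ring of $U$. Define
\begin{align*}
\wt\nu(f)&=\liminf_k\ (\text{order of $f_k$ on $\wt M$ for $v_{Q^{-k}}$})&&(f\in\mc O[\mf g]),\\
\nu(f)&=\liminf_k\ Q^{-k}\cdot(\text{order of $f_k$ on $M$})&&(f\in\mc R).
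\end{align*}
The Campbell--Hausdorff formula and \eqref{eq:binomial} give $v_{Q^{-k}}((ff')_k-f_kf'_k)\to\infty$. Therefore $p^{-\wt\nu}$ and $p^{-\nu}$ are ultrametric submultiplicative seminorms bounded by $1$. By Lemma \ref{lem:basis}, $\wt\nu(\varpi f)=v(\varpi)+\wt\nu(f)$, so $\wt\nu$ extends to $\wt{\mc R}[1/p]$. In $\mc R$ we have $(f^Q)_k=f_{k+1}$. It follows that
\begin{equation}\label{eq:nu}
\nu(f^Q)=Q\nu(f),\qquad\text{and}\qquad\nu(e^X-1)\ge1\ \text{ for }X\in\mf u.
\end{equation}

\begin{lemma}\label{lem:tilt}
If $f=\sum_i[x_i]\varpi^i\in\wt{\mc R}[1/p]$, then $\nu(x_i)+iv(\varpi)\ge\wt\nu(f)$ for all $i$.
\end{lemma}
\begin{proof}
For $\lambda\in\wt\Lambda$ write $\lambda\beta=\sum\lambda_{\beta\beta'}\beta'$. Its order on $\wt M$ for $v_s$ is the infimum of
\[
v(\lambda_{\beta\beta'})+s(\deg\beta'-\deg\beta).
\]
The infimum over the unit entries is $s$ times its order on $M$. All these numbers are nonnegative for $s=s_0$, so those coming from nonunit entries are at least $(1-s/s_0)v(\varpi)$. Letting $s\to0$ gives
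\[
\min(\nu(\bar f),v(\varpi))\le\wt\nu(f)\le\nu(\bar f)\qquad(f\in\wt{\mc R}).
\]
By \eqref{eq:nu} we get $\wt\nu([x])\ge Q^j\wt\nu([x^{1/Q^j}])\ge\min(\nu(x),Q^jv(\varpi))$ for every $j$. Hence $\wt\nu([x])=\nu(x)$. For $f\in\wt{\mc R}$ it follows that $\wt\nu([x_0])=\nu(x_0)\ge\wt\nu(f)$, and so $\wt\nu(f-[x_0])\ge\wt\nu(f)$. Divide by $\varpi$ and continue.
\end{proof}

\subsection{Logarithms in a period ring}

Let $C\supset\FF$ be an algebraically closed field, complete for a nontrivial real valuation $w$. The formula $v_C(\sum[x_i]\varpi^i)=\inf_i(w(x_i)+iv(\varpi))$ defines a multiplicative valuation on the ring of ramified Witt vectors of $\mc O_C$, with $p$ inverted \cite[\S1.4]{FF}. Let $\mathbb B$ be the completion. The usual series defines a continuous homomorphism $x\mapsto\log[x]$ from $1+\mf m_C$ to $\mathbb B$.

\begin{lemma}\label{lem:log}
Let $a_1,\dots,a_k\in E$ be linearly independent over $\QQ_p$. For $x_1,\dots,x_k\in1+\mf m_C$,
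\[
v_C\Big(\sum a_i\log[x_i]\Big)=\log_p\min_iw(x_i-1)+O(1),
\]
where $\log_p$ is the real logarithm to base $p$, and the error is bounded in terms of $E$ and the $a_i$ alone.
\end{lemma}
\begin{proof}
We first compare $v_C(\log[x])$ with $\log_pw(x-1)$ for $x\neq1$. Both increase by $1$ under $x\mapsto x^p$, so assume $y=w(x-1)\in[1/p,1)$. We have $[x]-1\equiv[x-1]\bmod p$, and $jy-v(j)$ can be minimal only for $j=1$ or $j=p$. So the leading part of $\log[x]$ is that of $[x-1]+[x-1]^p/p$. Its valuation is $\min(y,py-1)\in[0,1)$, and the difference is at most $2$.

Put $\ell_i=\log[x_i]$ and $z=\sum a_i\ell_i$. It remains to show $v_C(\ell_i)\ge v_C(z)-O(1)$. Let $E_0$ be the maximal unramified subfield of $E$, and let $\mathbb B_0$ be the ring defined like $\mathbb B$ using $E_0$. The $\varpi^j$ with $0\le j<[E:E_0]$ form an orthogonal basis of $\mathbb B$ over $\mathbb B_0$, as one sees on graded rings. Write $a_i=\sum_ja_{ij}\varpi^j$ with $a_{ij}\in E_0$. Then $v_C(\sum_ia_{ij}\ell_i)\ge v_C(z)-1$ for all $j$. The Frobenius $\op{Fr}$ of $\mathbb B_0$ does not decrease $v_C$, and $\op{Fr}(\ell_i)=p\ell_i$. Hence
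\[
v_C\Big(\sum_i\op{Fr}^l(a_{ij})\ell_i\Big)\ge v_C(z)-1-l\qquad(0\le l<[E_0:\QQ_p]).
\]
By Galois descent, the independence of the $a_i$ means that the matrix $(\op{Fr}^la_{ij})_{i,(j,l)}$ has rank $k$. We can therefore solve for the $\ell_i$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:estimate}}

After scaling, $\Omega_\sigma=\sum c_{ab}X_aX_b$ with $X_a\in\mf u$ and $c_{ab}\in\mc O$. For $j\geq 1$ put
\[
\ell_j(X)=p^{-j}(e^{p^jX}-1),\qquad\omega_j=\sum c_{ab}\ell_j(X_a)\ell_j(X_b).
\]
Let $X\in\mf u$ and $s=Q^{-k}$. By \eqref{eq:binomial}, $v_s(\exp(Q^kX)-1)\ge1$. The logarithm and exponential series in $D_s$ then give $v_s(Q^kX)\ge1$ and $v_s(\ell_j(X)_k-Q^kX)\ge j$. So $v_s(Q^{2k}\Omega_\sigma)\ge0$, and $(\omega_j^\kappa)_k$ differs from $(Q^{2k}\Omega_\sigma)^\kappa$ by an element of valuation at least $j$ when $k\gg0$. The polynomial relation shows that the order of $(Q^{2k}\Omega_\sigma)^\kappa$ on $\wt M_s$ tends to infinity with $k$. Thus
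\begin{equation}\label{eq:omega}
\wt\nu(\omega_j^\kappa)\ge j.
\end{equation}

By \eqref{eq:nu}, the seminorm $p^{-\nu}$ equals its spectral radius. By \cite[Thm.~1.3.1]{Ber}, $\nu$ is therefore the infimum of the multiplicative semivaluations $w\ge\nu$ on $\mc R$. Fix such a $w$. It comes from a homomorphism $\mc R\to\mc O_C$, with $C$ as above. Let $\phi(X)$ be the image of $e^X$. Since $w(\phi(X)-1)\ge1$ on $\mf u$, the map $\phi:\mf g\to1+\mf m_C$ is a continuous homomorphism. Put $\ell(X)=\log[\phi(X)]$ and extend $\ell$ to $\mf g\otimes E$ by linearity.

The image of $\ell_j(X)$ in $\mathbb B$ tends to $\ell(X)$. By \eqref{eq:omega} and Lemma \ref{lem:tilt}, the image of $\omega_j$ tends to zero. So $\sum c_{ab}\ell(X_a)\ell(X_b)=0$. Choose an $\mf{sl}_2$-triple in the $\sigma$-factor with $h\in\mf h_0\otimes E$, $e\in\mf p_0^+\otimes E$ and $f\in\mf p_0^-\otimes E$. Our equation reads
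\[
\ell(h)^2+4\ell(e)\ell(f)=0.
\]

The space $\mf p_0^+[1/p]$ is a line over $F$ or $L$, and $e$ is an eigenvector for that field. So $e$ lies in no proper $\QQ_p$-rational subspace. In other words, its coordinates in a $\ZZ_p$-basis of $\mf p_0^+$ are linearly independent over $\QQ_p$. The same holds for $f$ and $h$. For a lattice $\mf a$ write $w(\mf a)=\min_{X\in\mf a}w(\phi(X)-1)$. Lemma \ref{lem:log} and the multiplicativity of $v_C$ give
\[
w(\mf p_0^+)\,w(\mf p_0^-)\ge c_1^2\,w(\mf h_0)^2\ge c_1^2p^{-2r},
\]
with $c_1>0$ independent of $w$, $r$ and $n$. As $w(p^n\mf a)=p^nw(\mf a)$, one of $w(p^n\mf p_0^\pm)$ is at least $c_1p^{n-r}$. Taking the infimum over $w$, we obtain
\[
\nu\big((e^{X^+}-1)(e^{X^-}-1)\big)\ge c_1p^{n-r}.
\]
This is the assertion, once $c_1p^{n-r}>c$.\qed

\section{Branching for mod $p$ representations: nonsplit tori}\label{sec:nonsplit}

Let $H=L^\times$, let $\pi$ be Casimir-liftable, and choose $U$ as in Proposition \ref{prop:estimate} with $c=3$. The hypothesis on $H/Z$ is used only in \S\ref{ss:nonsplit-proof}.

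\subsection{Admissibility and duality}

\begin{proposition}\label{prop:adm}
The module $\gr M$ is finitely generated over $\gr\FF[[H_0]]$, and $M$ is finitely generated over $\FF[[H_0]]$. There is an integer $a\ge0$ such that $U_{k+a}$ fixes $\pi^{H_k}$ pointwise for all $k$.
\end{proposition}
\begin{proof}
Take $X^+=X^-$ in Proposition \ref{prop:estimate}. It shows that the variables of $S$ coming from $p^n\mf p_0$ are nilpotent on $\gr M$. This gives the first assertion, and the second follows by completeness. Let $h_1,\dots,h_d$ be a basis of $H_0$. If $\gr M$ is generated over $\gr\FF[[H_0]]$ in degrees $\le j_0$, then $\mf m^{dp^k+j_0}M\subset\sum_i(h_i-1)^{p^k}M$. So $\mf m^{dp^k+j_0}$ kills $\pi^{H_k}$.
\end{proof}

The next lemma is a variant of the faithfulness theorems of \cite{HMS} and \cite{Zha}. We use Chai's rigidity theorem \cite[Thm.~4.3]{Cha} in the following form: a reduced irreducible closed formal subscheme of the formal torus $\op{Spf}\overline\FF_p[[\mc O_F]]$ which is stable under an open subgroup of $\mc O_F^\times$ is a formal subtorus.

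\begin{lemma}\label{lem:faithful}
If a nonzero $\mu\in\FF[[H_0]]$ kills a smooth representation $V$ of $G$, then $\SL_2(F)$ acts trivially on $V$.
\end{lemma}
\begin{proof}
After conjugation, $\mf h=F\cdot\left(\begin{smallmatrix}0&1\\\delta&0\end{smallmatrix}\right)$. Replacing $\mu$ by a power, view it as a measure on a small lattice in $\mc O_F$. The conjugate of $\mu^{Q^k}$ by $\op{diag}(Q^{-k},1)$ is
\[
\int\exp\left(x\left(\begin{smallmatrix}0&1\\Q^{2k}\delta&0\end{smallmatrix}\right)\right)d\mu(x),
\]
and it kills $V$. Letting $k\to\infty$, we see that the annihilator $I$ of $V$ in $\FF[[N_0]]=\FF[[\mc O_F]]$ is nonzero. It is stable under $\mc O_F^\times$. By Chai's theorem, each geometric component of its zero locus is a proper subtorus stable under an open subgroup of $\mc O_F^\times$. Such a subtorus is trivial, since that subgroup spans $F$ over $\QQ_p$. So $I$ is open, and some $N_j$ acts trivially on $V$. Its conjugates generate $\SL_2(F)$.
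\end{proof}

\begin{proposition}\label{prop:D}
The space $\mc D^j(\pi)$ is zero for $j<2d$ and finite-dimensional for $j>2d$.
\end{proposition}
\begin{proof}
Its graded module is a subquotient of $\Ext^j_S(\gr M,S)$. By Proposition \ref{prop:adm}, the latter vanishes for $j<2d$ and is finite over $\gr\FF[[H_0]]$. Its dimension is at most $3d-j$. For $j>2d$, the module $\mc D^j(\pi)$ is therefore finitely generated and torsion over $\FF[[H_0]]$. Apply Lemma \ref{lem:faithful} to its dual.
\end{proof}

\begin{proposition}\label{prop:duality}
There are $H$-equivariant isomorphisms $H^i(H_0,\pi)\cong\Ext_\Lambda^{2d+i}(M,W)$.
\end{proposition}
\begin{proof}
The module $\bar S=\gr W$ is the quotient of $S$ by the variables coming from $H_0$. So $\Ext_S^*(\bar S,\gr M)$ is finite-dimensional. The ideal $\bar S_{\ge j}$ has a linear free resolution over $\bar S$. Hence $\Ext_S^*(\bar S_{\ge j},\gr M)$ lies in internal degrees $[-j-j_1,-j+j_1]$, with $j_1$ independent of $j$. The filtration on $\Ext_\Lambda^*(\mf m^jW,M)$ is separated by compactness, and its jumps lie in the same interval. The filtered map
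\[
\Ext^*_\Lambda(\mf m^jW,M)\to\Ext^*_\Lambda(\mf m^{j'}W,M)
\]
is thus zero for $j'>j+2j_1$. The systems of quotients $W/\mf m^jW$ and $\FF[U/H_0U_k]$ are cofinal in each other. By Shapiro's lemma we get, in continuous cohomology,
\[
H^*(H_0,M)=\varinjlim_kH^*(H_0U_k,M).
\]
Now use Poincar\'e duality \cite[V.2.5.8]{Laz} for $H_0$ and for $H_0U_k$, under which restriction is dual to corestriction:
\[
H^i(H_0,\pi)\cong H^{d-i}(H_0,M)^\vee\cong\varprojlim_k\Ext_\Lambda^{2d+i}(M,\FF[U/H_0U_k])=\Ext_\Lambda^{2d+i}(M,W).
\]
These maps are equivariant because $H$ acts on $\mf h$ and on $\mf g$ with determinant $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A} for $H=L^\times$}\label{ss:nonsplit-proof}

If $\eta$ corresponds to the character $\epsilon$ of $\Delta$, then $\Ext^i_{H,\zeta}(\eta,\pi)=H^i(\Gamma,\pi_\epsilon)$. By Proposition \ref{prop:adm} these groups are finite-dimensional. Their Euler--Poincar\'e characteristic is the rank $m_\epsilon$ of $\pi_\epsilon^\vee$ over $\FF[[\Gamma]]$. Some $m_\epsilon$ is positive, by Lemma \ref{lem:faithful}.

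By \eqref{eq:ss} and Propositions \ref{prop:D} and \ref{prop:duality}, every character of $H$ occurring in $H^i(H_0,\pi)$ with $i>0$ is exceptional. So if $\eta$ is not exceptional, then $\pi_\epsilon$ is injective over $\Gamma$, by Lemma \ref{lem:koszul}(ii).

It remains to show that $m_\epsilon$ is independent of $\epsilon$. Let $1\ne\tau\in\Delta$; it has no nonzero fixed vector in $\mf p$. Let $k$ be large and $l=\lceil2k/3\rceil$. The group $U_l$ normalizes $H_kU_{k+a}$. It therefore acts on $X=\pi^{H_k}$, through the abelian group $U_l/U_{k+a}\cong p^l\mf u/p^{k+a}\mf u$. In particular the additive group $A=p^{n+l}\mf p_0$ acts on $X$.

The squares of the nonzero matrices in $\mf p$ fill a coset of $\op N_{L/F}(L^\times)$ in $F^\times$. This coset contains nonsquares, so $\mf p$ contains the Lie algebra $\mf h'$ of another nonsplit torus. Proposition \ref{prop:adm} for that torus gives
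\[
\dim X^A\le\dim\pi^{\exp(A\cap\mf h')}=O(p^{dl}).
\]
Since $\dim X=O(p^{dk})$, Lemma \ref{lem:brauer} yields $\Br(\tau,X)=o(p^{dk})$. On the other hand, $\dim\pi_\epsilon^{H_k}=m_\epsilon[\Gamma:H_k]+o(p^{dk})$. Hence $\sum_\epsilon m_\epsilon\Br(\tau,\epsilon)=0$ for all $\tau\ne1$, and the $m_\epsilon$ are equal.\qed

\begin{remark}\label{rem:torsion}
Let $F=\QQ_3$ and $L=\QQ_3(\mu_3)$. Let $\pi$ be the supersingular cokernel of the injective Hecke operator $\Phi$ on the compact induction $V$ of $\FF^2$; see \cite[\S2.4]{CW}. The group $\mu_3$ fixes exactly two adjacent vertices of the tree, and acts at each of them by a Jordan block of size two. So the Tate cohomology group $\widehat H^0(\mu_3,V)$ is the sum of the two invariant lines. The components of $\Phi$ between these vertices are equivariant of rank one, so they kill those lines. Hence $\widehat H^0(\mu_3,\pi)\ne0$. Thus $\pi$ has infinite injective dimension over $L^\times$ with fixed central character, and some $\RHom_{L^\times,\zeta}(\eta,\pi)$ is unbounded.
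\end{remark}

\section{Branching for mod $p$ representations: the split torus}\label{sec:split}

Let $H=T$, let $\pi$ be Casimir-liftable, and choose $U=N_nH_0\bar N_n$ as in Proposition \ref{prop:estimate} with $c=5p$. The main step is the following.

\begin{theorem}\label{thm:fg}
The $\FF[t^{\pm1}]$-modules $H^i(H_0,\pi)$ are finitely generated, and are finite-dimensional for $i>0$. If $\eta$ is not exceptional, then $t-\eta(t)$ is injective on all of them.
\end{theorem}

Fix a finite strict resolution $(P_\bullet,\partial)$ of $M$ by finite filtered free $\Lambda$-modules.

\subsection{A vanishing criterion}

\begin{lemma}\label{lem:elliptic}
Let $\mc F$ be a complete separated $\ZZ$-filtered $\Lambda$-module, and let $\xi\in\Lambda$ and $a>2b\ge0$. Suppose that $\xi$ has order $\ge a$ on $M$, that $[\xi,-]$ has order $\ge a$ on $\Lambda$, and that $\xi$ is bijective on $\mc F$ with inverse of order $\ge-b$. Then $\Hom_\Lambda(P_\bullet,\mc F)$ is acyclic.
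\end{lemma}
\begin{proof}
Let $\wt\xi$ be the $\Lambda$-linear map on $P_\bullet$ which multiplies each vector of a filtered basis by $\xi$. It agrees with left multiplication by $\xi$ up to order $a$. So $[\partial,\wt\xi]$ has order $\ge a$, and so does the composite of $\wt\xi$ with $P_0\to M$.

By strictness, a map from a filtered free module to $P_i$ whose composite with $\partial$ (or with the augmentation) has order $\ge a$ can be corrected by a map of order $\ge a$ so that it lands in the boundaries. The usual inductive construction of a homotopy therefore gives $\wt\xi=\partial h+h\partial+\rho$, with $\Lambda$-linear maps $h$ of order $\ge0$ and $\rho$ of order $\ge a$.

On $\Hom_\Lambda(P_\bullet,\mc F)$ the map $\wt\xi$ acts by $\xi$ in each coordinate. There $[\partial,\xi^{-1}]=-\xi^{-1}[\partial,\xi]\xi^{-1}$ has order $\ge a-2b$. Thus the null-homotopic map $\partial\xi^{-1}h+\xi^{-1}h\partial$ differs from the identity by an operator of positive order. It is invertible by completeness.
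\end{proof}

\subsection{Localized measures on two discs}

The natural map from $U/H_0$ to $U/(U\cap\bar B)\times U/(U\cap B)$ is bijective. Hence $W=W^+\hot W^-$, with the diagonal action of $U$, where
\begin{align*}
W^+&=\FF[[U/(U\cap\bar B)]]=\FF[[N_n]]=\FF[[Y_1,\dots,Y_d]],\\
W^-&=\FF[[U/(U\cap B)]]=\FF[[\bar N_n]]=\FF[[\bar Y_1,\dots,\bar Y_d]].
\end{align*}
Here $(1+Y_i)$ and $(1+\bar Y_i)$ are bases of $N_n$ and $\bar N_n$. The $\mf m$-adic filtration on $W^\pm$ is the filtration by total degree. Put
\[
U'=U\cap t^{-1}Ut=N_nH_0\bar N_{n+1},\qquad U''=tU't^{-1}=N_{n+1}H_0\bar N_n.
\]

For $I\subset\{1,\dots,d\}$, let $W^+_I$ be the completion of $W^+[Y_i^{-1}:i\in I]$ for the degree filtration. These spaces form a \v Cech complex $\mc C^+$, with $\bigoplus_{|I|=j}W_I^+$ in degree $j$. Working one monomial at a time, one sees that its only cohomology is in degree $d$. That cohomology is the span $\mc I^+$ of the $Y^\alpha$ with all $\alpha_i<0$.

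Let $\varphi$ be the $\FF$-linear map $Y^\alpha\mapsto Y^{p\alpha}$. Then $W_I^+=\bigoplus_{u\in N_n/N_{n+1}}u\varphi(W_I^+)$. Let $\psi$ be the left inverse of $\varphi$ which kills the summands with $u\notin N_{n+1}$. It sends a monomial of degree $a$ to a multiple of a monomial of degree at least $a/p-d$.

\begin{lemma}\label{lem:disc}
\begin{itemize}
\item[(i)] The action of $U$ extends from $W^+$ to $\mc C^+$, with $N_n$ acting by multiplication. The operator $g-1$ has order $\ge1$ for $g\in U$, and order $\ge p^r-1$ for $g\in U\cap\bar B$.
\item[(ii)] We have $\varphi(gx)=tgt^{-1}\varphi(x)$ for $g\in U'$, and $W_I^+=\op{Ind}_{U''}^U\varphi(W_I^+)$.
\item[(iii)] The $U$-module $\mc I^+$ is the space of locally constant functions on $U/(U\cap\bar B)$. On it, $\varphi$ is transport by $t$ followed by extension by zero.
\end{itemize}
\end{lemma}
\begin{proof}
If $g\in U\cap\bar B$ and $\lambda\in\Lambda$, then $(g-1)\lambda\cdot1=[g,\lambda]\cdot1$ in $W^+$. So the bounds in (i) hold on $W^+$, by \eqref{eq:comm}. Let $\mu,\mu'$ be monomials in the $Y_i^{p^l}$, and suppose $\mu x\in W^+$. Again by \eqref{eq:comm}, for $g\in U$ the difference
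\[
(\mu\mu')^{-1}g(\mu\mu'x)-\mu^{-1}g(\mu x)
\]
has degree at least $\deg x+(p^r-1)p^l$. With $Y_I=\prod_{i\in I}Y_i$ we can therefore define
\[
gx=\lim_lY_I^{-p^l}g(Y_I^{p^l}x)\qquad(x\in W^+[Y_I^{-1}]).
\]
The same estimate shows that this extends to an action on $W_I^+$ and is compatible with enlarging $I$. The bounds pass to the limit, which proves (i).

On $W^+$ the map $\varphi$ is the push-forward of measures by $t$ acting on $G/\bar B$. So the identity in (ii) holds there, and it passes to the limit. The second assertion of (ii) follows because $U/U''=N_n/N_{n+1}$.

For (iii), send the class of $u(Y_1\cdots Y_d)^{-p^l}$, with $u\in N_n$, to the characteristic function of $uN_{n+l}$. These maps are compatible as $l$ varies, since $(Y_1\cdots Y_d)^{(p-1)p^l}$ is the norm element of $N_{n+l}/N_{n+l+1}$. They give a bijection, which is equivariant by the limit formula. The description of $\varphi$ is immediate.
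\end{proof}

Define $W^-_J$, $\mc C^-$ and $\mc I^-$ symmetrically, exchanging $t$ with $t^{-1}$ and $U'$ with $U''$.

\subsection{A long exact sequence}

Give $Y^\alpha\bar Y^\beta$ the bidegree $(a,b)=(\sum\alpha_i,\sum\beta_i)$, and consider the three weights
\[
w'=pa+b,\qquad w''=a+pb,\qquad w_0=\min(w',w'').
\]
For each of these weights $w$, let $\hot_w$ be the corresponding completed tensor product. Its elements are the series with only finitely many terms below any given weight. The diagonal action of $U$ lowers neither $a$ nor $b$, and $\mf m$ has order $\ge1$.

Let $\mc E^\pm$ be the kernel of $\mc C^\pm\to W^\pm$. We have an exact sequence of complexes
\begin{equation}\label{eq:square}
0\to\mc E^+\hot_w\mc E^-\to\mc C^+\hot_w\mc C^-\to(\mc C^+\hot_wW^-)\oplus(W^+\hot_w\mc C^-)\to W\to0.
\end{equation}
Write $\mc H(-)$ for the total complex of $\Hom_\Lambda(P_\bullet,-)$.

\begin{lemma}\label{lem:acyclic}
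The complex $\mc H(\mc E^+\hot_w\mc E^-)$ is acyclic for each of the three weights.
\end{lemma}
\begin{proof}
It suffices to treat $\mc F=W_I^+\hot_wW_J^-$ with $I$ and $J$ nonempty. Choose $i\in I$, $j\in J$ and a large power $q$ of $Q$. The element $Y_i^q\in\Lambda$ acts on $\mc F$ by
\[
Y_i^q\otimes1+(1+Y_i^q)\otimes Y_i^q.
\]
The first term has an inverse of order $\ge-pq$. By Lemma \ref{lem:disc}(i) for $\mc C^-$, the second has order $\ge(p^r-1)q>pq$. So $Y_i^q$ has an inverse of order $\ge-pq$ on $\mc F$, and likewise $\bar Y_j^q$. Apply Lemma \ref{lem:elliptic} to $\xi=Y_i^q\bar Y_j^q$, with the constants $5pq$ and $2pq$. Its other hypotheses follow from Proposition \ref{prop:estimate} and from \eqref{eq:comm}, as $r\ge3$.
\end{proof}

The monomial computation of the cohomology of $\mc C^\pm$ survives completion. Also, $\mc I^+\otimes\mc I^-$ is the space of locally constant functions on $U/H_0$, so $\mc H(\mc I^+\otimes\mc I^-)=(P_\bullet^\vee)^{H_0}$ computes $H^*(H_0,\pi)$. Hence \eqref{eq:square} gives a long exact sequence
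\begin{equation}\label{eq:les}
\cdots\to H^i(H_0,\pi)\to\mathsf B^{i,+}\oplus\mathsf B^{i,-}\to\mathsf C^i\to H^{i+1}(H_0,\pi)\to\cdots,
\end{equation}
in which
\begin{gather*}
\mathsf B^{i,+}=\Ext_\Lambda^{d+i}(M,\mc I^+\hot_wW^-),\qquad
\mathsf B^{i,-}=\Ext_\Lambda^{d+i}(M,W^+\hot_w\mc I^-),\\
\mathsf C^i=\Ext_\Lambda^{2d+i}(M,W).
\end{gather*}
The sequence for $w_0$ maps to those for $w'$ and $w''$. The terms $H^i(H_0,\pi)$ and $\mathsf C^i$ do not depend on the weight. By the five lemma the three sequences are isomorphic, and we identify them.

We now let $t$ act. Choose a chain map $\wt t$ on $P_\bullet$ lifting $t$, with $\wt t(gx)=tgt^{-1}\wt t(x)$ for $g\in U'$. It is a homotopy equivalence between free resolutions over $\FF[[U']]$. Define
\[
\theta f=\sum_{u\in U/U'}u\circ(\psi\otimes\varphi)\circ f\circ\wt t\circ u^{-1}.
\]
By Lemma \ref{lem:disc}(ii), $W_I^+\hot_{w''}W_J^-$ is induced from the $U''$-module $\varphi(W^+_I)\hot_{w''}W_J^-$. Similarly, $W_I^+\hot_{w'}W_J^-$ is induced from the $U'$-module $W^+_I\hot_{w'}\varphi(W_J^-)$. The map $\psi\otimes\varphi$ identifies these two inducing modules, preserving weights. By Shapiro's lemma, $\theta$ is a quasi-isomorphism
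\[
\mc H(W_I^+\hot_{w''}W_J^-)\to\mc H(W_I^+\hot_{w'}W_J^-).
\]
So $\theta$ induces an automorphism of \eqref{eq:les}. Its inverse is given by the symmetric construction with $\varphi\otimes\psi$. Evaluation at the origin of $U/H_0$ and Lemma \ref{lem:disc}(iii) show that $\theta=t^{-1}$ on $H^i(H_0,\pi)$. On $W$, the map $\psi\otimes\varphi$ restricts a measure to $U''/H_0$ and conjugates it by $t^{-1}$. So $\theta$ is a homeomorphism of the profinite space $\mathsf C^i$, compatible via \eqref{eq:ss} with $t^{-1}$ on the $\mc D^b(\pi)$.

\begin{lemma}\label{lem:compact}
\begin{itemize}
\item[(i)] There is a profinite space $\mathsf P$ with a continuous endomorphism $\theta$ such that $\mathsf B^{i,+}=\mathsf P[\theta^{-1}]$ and the map $\mathsf P\to\mathsf C^i$ is continuous. The same holds for $\mathsf B^{i,-}$ with $\theta$ and $\theta^{-1}$ exchanged.
\item[(ii)] If $i>0$ and $\eta$ is not exceptional, then $\eta(t)^{-1}$ is not an eigenvalue of $\theta$ on $\mathsf B^{i,\pm}$.
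\end{itemize}
\end{lemma}
\begin{proof}
By symmetry we treat $\mathsf B^{i,+}$.

(i) In the range $a<0\le b$ we have $w'\le w''$. Thus $\theta$ is an endomorphism of the complex $\mc H(\mc I^+\hot_{w'}W^-)$, and it induces the above automorphism of $\mathsf B^{i,+}$. Let $\mc K_e$ be the space of all series in the monomials of $\mc I^+\otimes W^-$ satisfying $p^2a+b\ge-e$. It is a profinite $\Lambda$-submodule of $\mc I^+\hot_{w'}W^-$.

The map $\psi\otimes\varphi$ sends bidegree $(a,b)$ to bidegree at least $(a/p-d,pb)$, and $U$ lowers neither degree. So $\theta$ sends cochains with values of weight $w'\ge-e$ into $\mc H(\mc K_{e+p^2d})$. It also sends $\mc H(\mc K_e)$ into $\mc H(\mc K_{e/p+p^2d})$. Put $\mc K=\mc K_{2p^2d}$. Then $\mc H(\mc K)$ is $\theta$-stable, and every cochain is moved into it by a power of $\theta$. Hence $\mathsf B^{i,+}=\mathsf P[\theta^{-1}]$ with $\mathsf P=H^{d+i}\mc H(\mc K)$.

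The space $\mathsf C^i$ is the inverse limit of the profinite groups obtained on replacing $W^-$ by $W^-/\mf m^jW^-$. The map from $\mathsf P$ to the $j$-th of them factors through the finite group $H^{d+i}\mc H(\mc K/\mc K_{b\ge j})$. This proves continuity.

(ii) An eigenvector in $\mathsf P[\theta^{-1}]$ lifts to an eigenvector in $\mathsf P$, with the same nonzero eigenvalue. The operator $\theta$ is topologically nilpotent on $\mc H(\mc K_{b\ge1})$, since it multiplies $b$ by $p$. Put $\bar{\mc K}=\mc K/\mc K_{b\ge1}\subset\mc I^+$. Then $\theta$ is locally nilpotent on $\mc H(\mc I^+/\bar{\mc K})$. So our eigenvector has nonzero image in
\[
H^{d+i}\mc H(\mc I^+)=H^{d+i}(H_0\bar N_n,\pi).
\]
There $\theta$ is the Hecke operator given by $t^{-1}$ followed by corestriction. As $H_0$ has cohomological dimension $d$, the Hochschild--Serre spectral sequence for this group involves only the $H^j(\bar N_n,\pi)$ with $j\ge i$. On these the Hecke operator is locally finite, and inverting it gives $H^j\op{Ord}_{\bar B}(\pi)$ \cite[\S3.2, Thm.~3.4.7]{Eme}. So $\eta(t)^{-1}$ would be an eigenvalue of $t^{-1}$ on some $H^j\op{Ord}_{\bar B}(\pi)$ with $j\ge1$. Conjugating by the Weyl element, $\zeta(p)\eta(t)^{-1}$ would be an eigenvalue of $t$ on $H^j\op{Ord}_B(\pi)$. For $\mathsf B^{i,-}$ one finds $\eta(t)$ instead. Definition \ref{def:exc}(iii) excludes both.
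\end{proof}

\subsection{Proof of Theorem \ref{thm:fg}}

We use the following consequence of Baire's theorem. If the union of an increasing sequence of closed subspaces of a profinite space has countable index, then the sequence is stationary and its union is open. Note that $\pi$ is countable, and hence so are the groups $H^i(H_0,\pi)$.

Fix $i$ and omit it from the notation. By Lemma \ref{lem:compact}(i), $\mathsf B^\pm$ is the increasing union of subspaces $\mathsf B_k^\pm=\theta^{\mp k}\mathsf B_0^\pm$, where $\mathsf B_0^\pm$ is the image of the profinite space given there. Each $\mathsf B_k=\mathsf B_k^+\oplus\mathsf B_k^-$ is the quotient of a profinite space $\mathsf P_k$ by the union of an increasing sequence of closed subspaces, and $\mathsf P_k\to\mathsf C$ is continuous. Let $\Xi$ be the kernel of $\mathsf B^+\oplus\mathsf B^-\to\mathsf C$. By \eqref{eq:les}, both $\Xi$ and the cokernel of this map are countable.

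Apply Baire's theorem to the images of the $\mathsf B_k$ in $\mathsf C$. We find that the image of $\mathsf B^+\oplus\mathsf B^-$ is open and that, after renumbering,
\begin{equation}\label{eq:cocompact}
\mathsf B^+\oplus\mathsf B^-=\Xi+\mathsf B_0.
\end{equation}
Apply it next to the kernel of $\mathsf P_k\to\mathsf C$, whose image in $\mathsf B_k$ is countable. We find that $\Xi\cap\mathsf B_k$ is finite for every $k$.

We claim that $\Xi\cap\mathsf B_1$ generates $\Xi$ over $\FF[\theta^{\pm1}]$. Let $(y^+,y^-)\in\Xi$ lie in $\mathsf B_{k+1}^+\oplus\mathsf B_l^-$, with $k,l\ge0$. By \eqref{eq:cocompact} there is $z\in\Xi$ congruent to $(\theta^ky^+,0)$ modulo $\mathsf B_0$. Then $z\in\Xi\cap\mathsf B_1$, and $(y^+,y^-)-\theta^{-k}z$ lies in $\mathsf B_k^+\oplus\mathsf B_l^-$. The second index is lowered in the same way, and the claim follows by induction. Now $H^i(H_0,\pi)$ is an extension of $\Xi$ by a finite continuous quotient of $\mathsf C^{i-1}$. So it is finitely generated.

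Let $i>0$. By \eqref{eq:ss} and Proposition \ref{prop:D}, $\mathsf C^i$ is finite. Hence each $\mathsf B_k$ is finite. The nested spaces $\mathsf B_k^\pm$ all have the same cardinality, so $\mathsf B^\pm$ is finite. Therefore $H^i(H_0,\pi)$ is finite.

Finally, suppose $\eta(t)$ is an eigenvalue of $t$ on $H^i(H_0,\pi)$. If $i=0$, then $\eta$ is exceptional by Lemma \ref{lem:fd}. If $i>0$, then by Lemma \ref{lem:compact}(ii) either $\eta$ is exceptional, or the eigenvalue comes from a finite continuous quotient of $\mathsf C^{i-1}$. By \eqref{eq:ss}, $\mathsf C^{i-1}$ has a finite filtration whose pieces are subquotients of $H_a(H_0,\mc D^b(\pi))$ with $b>2d$, together with a quotient of $\mc D^{2d}(\pi)$ if $i=1$. For $b>2d$ the module $\mc D^b(\pi)$ is a sum of characters. By Lemma \ref{lem:fd}, a finite continuous $t$-equivariant quotient of $\mc D^{2d}(\pi)$ is dual to a space of $\SL_2(F)$-invariants. So $\eta$ is exceptional by Definition \ref{def:exc}(ii).\qed

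\subsection{Proof of Theorem \ref{thm:A} for $H=T$}

By Theorem \ref{thm:fg} and Hochschild--Serre, the groups $H^i(\Gamma,\pi_\epsilon)$ are finitely generated over $\FF[t^{\pm1}]$. On them $t$ is a scalar multiple of a power of $t_F$, so they are finitely generated over $\FF[t_F^{\pm1}]$. By Lemma \ref{lem:koszul}(ii), $\pi\otimes_{\FF[t^{\pm1}]}\FF(t)$ is injective over $\Gamma$. So $H^i(\Gamma,\pi)$ is finite for $i>0$.

Let $\epsilon$ be the character of $\Delta$ corresponding to $\eta$. The complex $\RHom_{T,\zeta}(\eta,\pi)$ is the fiber of $t_F-\eta(t_F)$ on $\mathrm R\Gamma(\Gamma,\pi_\epsilon)$. It therefore has finite-dimensional cohomology and Euler--Poincar\'e characteristic $-m_\epsilon$, where $m_\epsilon$ is the rank of $\pi_\epsilon^\Gamma$ over $\FF[t_F^{\pm1}]$.

Suppose $\eta$ is not exceptional. Theorem \ref{thm:fg} and Lemma \ref{lem:koszul}(ii) show that the localization of $\pi$ at the prime $(t-\eta(t))$ is injective over $\Gamma$. So $t-\eta(t)$ is bijective on $H^i(\Gamma,\pi_\epsilon)$ for $i>0$, and it is injective for $i=0$. The same is then true of its divisor $t_F-\eta(t_F)$. Hence the complex lies in degree $1$.

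It remains to show that the $m_\epsilon$ are equal and positive. They do not change when we divide $\pi$ by the finite-dimensional space $\pi^{\SL_2(F)}$. Since $\SL_2(F)$ is perfect, we may thus assume $\pi^{\SL_2(F)}=0$. By Lemma \ref{lem:fd}, $\pi$ is then torsion-free over $\FF[t^{\pm1}]$. As $\pi^\Gamma\ne0$, some $m_\epsilon$ is positive.

Let $k\ge1$, let $\Gamma_k=\op{diag}(1+p^k\mc O_F,1)$, and put $V=\pi^{\Gamma_k}$. This is a finite free $\FF[t^{\pm1}]$-module, so $V=V^\circ[t^{\pm1}]$ for a finite-dimensional $\Delta$-stable subspace $V^\circ$. Since $\pi\otimes\FF(t)$ is injective over $\Gamma$, the multiplicity of $\epsilon$ in $V^\circ$ is $m_\epsilon$ times a factor independent of $\epsilon$.

Let $V_j$ be the space of $N_j$-fixed vectors in $V$, so that $V_j=t^jV_0\subset V_{j+1}$. Choose $l\ge1$ such that $N_l$ and $\bar N_l$ fix $V^\circ$. Then $t^iV^\circ$ is fixed by $N_{l+i}$ and $\bar N_{l-i}$, and so $V_0\supset t^{-l}V^\circ[t^{-1}]$. Conversely, let $\sum t^iv_i\in V_0$ with $v_i\in V^\circ$. Then $\sum_{i>-l}t^iv_i$ is fixed by $N_0$, $\Gamma_k$ and $\bar N_{2l}$. By admissibility it lies in a fixed finite-dimensional space. Thus $V_0$ is an $\FF[t^{-1}]$-lattice in $V$, and $V_{j+1}/V_j\cong V^\circ$ as representations of $\Delta$.

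Since $[\Gamma_k,N_0]\subset N_k$, the group $N_0$ acts on $X=V_k/V_0$. If $x\in V_k$ is $N_0$-fixed modulo $V_0$, then $(u-1)^2x=0$ for all $u\in N_0$, and so $u^px=x$. Hence $X^{N_0}\subset V_1/V_0$. For $1\ne\tau\in\Delta$, Lemma \ref{lem:brauer} now gives
\[
\frac{\big|\sum_\epsilon m_\epsilon\Br(\tau,\epsilon)\big|}{\sum_\epsilon m_\epsilon}
=\frac{|\Br(\tau,X)|}{\dim X}\le d\,|\Delta|\,\Big(\frac1R+\frac{R^d}{k}\Big).
\]
Let $k\to\infty$ and then $R\to\infty$. The left side vanishes, so the $m_\epsilon$ are equal.\qed

\section{Branching for Banach space representations}\label{sec:banach}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The representation $\Pi^0/\varpi$ is Casimir-liftable. The complex $\mc C=\op{Kos}(\Pi^0\otimes\eta^{-1})$ is bounded and has $\varpi$-adically complete torsion-free terms. By Theorem \ref{thm:A} and Lemma \ref{lem:koszul}(i), $\mc C/\varpi$ has finite-dimensional cohomology. So $\mc C$ is quasi-isomorphic to a complex $\mc C'$ of finite free $\mc O$-modules whose $i$-th term has rank $\dim H^i(\mc C/\varpi)$. Apply Lemma \ref{lem:koszul}(i) modulo each $\varpi^k$ and take the limit of the resulting finite groups. This gives
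\begin{align*}
\Ext^i_{H,\zeta}(\eta,\Pi)&=H^i(\mc C'[1/p]),\\
\Ext^i_{H,\zeta}(\Pi,\eta)&=\Hom_E\big(H^{d+\delta_H-i}(\mc C'[1/p]),E\big).
\end{align*}
All assertions except the last now follow from Theorem \ref{thm:A}.

Let $H=L^\times$. The $\mc O$-dual of $(\Pi^0\otimes\eta^{-1})^\Delta$ is $\varpi$-torsion-free, and its reduction is finitely generated of rank $m$ over $\FF[[\Gamma]]$. So it is finitely generated of rank $m$ over $\mc O[[\Gamma]]$. Its fiber at the augmentation $\mc O[[\Gamma]]\to E$ thus has finite dimension at least $m$. This fiber is dual to $\Hom_{L^\times}(\eta,\Pi)$.
\end{proof}

\end{document}
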